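# Algorithmic metatheorems for LTL model checking over ω-automatic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** To and Libkin showed that LTL model checking is decidable over every class of word or tree automatic systems that has effectively regular reachability relations and is closed under products with finite systems. They asked whether this extends to infinite words. We answer this question. Over ω-automatic systems, their two conditions lower the complexity of LTL model checking from $\Pi^1_1$ to $\Sigma^0_1$. This is optimal: the problem is $\Sigma^0_1$-complete for one fixed formula and one fixed system given by a deterministic weak transducer. If the systems are also countably branching, the original theorem holds with its original complexity bounds. The same proofs settle the infinite clique problem for ω-automatic graphs, which turns out to be $\Pi^0_1$-complete.

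## 1 Introduction

An algorithmic metatheorem derives a model checking algorithm from a few semantic conditions on a class of infinite systems. The main metatheorem of To and Libkin [16, Theorem 2] concerns systems whose states are finite words or trees and whose transitions are given by synchronized transducers. It has two hypotheses: **(C1)** a transducer for the reachability relation can be computed, and **(C2)** the class is closed under products with finite systems. Under these hypotheses the states violating an LTL formula form an effectively regular set. Without them, LTL model checking is $\Pi^1_1$-complete [16, Theorem 10].

Finite words cannot represent real-valued variables or infinite arrays. For such systems one uses ω-words and Büchi transducers, often deterministic weak ones [5, 6]. To and Libkin left open whether their results hold in this setting. A closely related question is whether one can decide if an ω-automatic graph has an infinite clique. Bergsträßer and Ganardi [2] record this as a long-standing open problem and trace it to Kuske [10].

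*Contributions.* We settle both questions.

- Under **(C1)** and **(C2)**, LTL model checking over ω-automatic systems is recursively enumerable (Theorem 1). Every true LTL property can therefore be verified.
- If the systems are also countably branching, the violating states form an ω-regular set, computable within the bounds of [16] (Theorem 2). This contains the word case of their theorem. The same conclusion holds if reachability is the *union* of an open and a closed set.
- In general the problem is $\Sigma^0_1$-complete, already when reachability is the *intersection* of an open and a closed set (Theorem 7).
- The infinite clique problem for ω-automatic graphs is $\Pi^0_1$-complete. Well-foundedness of ω-automatic partial orders and finite height of word-automatic partial orders are $\Sigma^0_1$-complete (Corollary 9).
- Over infinite trees, **(C1)** and **(C2)** give no arithmetical bound at all (Proposition 10).

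The obstacle to the lower bounds is that the simulating relation must be both regular and transitive, whereas the transitive closure of a machine's step relation is in general not regular. Lemma 8 overcomes this. It gives a regular partial order in which every chain of $n$ steps contains $n$ consecutive steps of the machine.

To and Libkin also asked about asynchronous rational transducers on finite words. We do not resolve that question.

*Organization.* Section 2 fixes notation. Section 3 proves the metatheorems, and Section 4 applies them. Section 5 contains the lower bounds.

*Related Work.* Recurrent reachability under **(C1)** was solved for finite words and trees in [15]. Bergsträßer, Ganardi, Lin and Zetzsche [3] determined its exact complexity and that of the infinite clique problem over finite words and trees. Over ω-words, the clique problem was known to be decidable for complements of equivalence relations [13, 2]. It is also decidable in mixed linear arithmetic [4], where the transitive case is due to Dang and Ibarra [7]. When transitivity is not required, undecidability of infinite paths follows by encoding a step relation directly [16, 8].

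Our upper bounds adapt two known ideas. Lemma 3 is an ω-word version of the comb arguments of [12, 15, 3]. The link between countability and ultimately equal words, used in Lemma 6, comes from [11, 1].

## 2 Preliminaries

**Transition systems.** A transition system over a finite set ACT is $\mathcal S=\langle S,(\to_a)_{a\in\mathrm{ACT}}\rangle$. We write $\to$ for the union of the $\to_a$, $\to^k$ for its $k$-th power, and $\to^+$ for its transitive closure. For $X\subseteq S$, the set $\mathrm{Reach}^\infty(\mathcal S,X)$ consists of the states $x$ that have a *witness*, i.e., a sequence $y_0,y_1,\ldots\in X$ with $x\to^+y_0\to^+y_1\to^+\cdots$.

A *chain* of a relation $R$ is an infinite sequence $(y_i)_{i\ge0}$ with $(y_i,y_j)\in R$ for all $i<j$. Repetitions are allowed.

**Automata and transducers.** For $x\in\Sigma^\omega$, let $x[s,t)$ be the factor at positions $s,\ldots,t-1$. Two ω-words have *equal ends* if they differ in finitely many positions. We give $\Sigma^\omega$ the product topology, in which it is compact.

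NBWA stands for nondeterministic Büchi word automaton. For a run $\rho$, we write $\rho(t)$ for the state after $t$ letters. A *transducer* is an NBWA over $\Sigma\times\Sigma$, and the relation it accepts is *ω-regular*. For finite words $u,v$ of equal length, $p\xrightarrow{u,v}q$ means that some path from $p$ to $q$ reads $(u,v)$. We write $p\xrightarrow{u,v}_Fq$ if some such path contains an accepting state.

We use the effective closure of ω-regular relations under Boolean operations and projection. Union, intersection and projection take polynomial time. A deterministic Büchi automaton is *weak* if no strongly connected component contains both accepting and rejecting states. Every ω-regular set that is a Boolean combination of open sets is accepted by such an automaton [14].

**Presentations and products.** An *ω-automatic presentation* $\vartheta=\langle\mathcal A;\{R_a\}_{a\in\mathrm{ACT}}\rangle$ consists of an NBWA and transducers. It generates the system $\Lambda(\vartheta)$ with $S=L(\mathcal A)$ and ${\to_a}=L(R_a)\cap S^2$. States given as inputs to algorithms are ultimately periodic.

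Let $\mathcal F$ be a finite transition system with state set $Q$. The *product* has states $qx$ with $q\in Q$ and $x\in S$, and $qx\to_aq'x'$ iff $q\to_aq'$ and $x\to_ax'$. Its presentation $\mathcal F\cdot\vartheta$ is obtained by giving each automaton a new initial state that reads the extra letter.

**LTL.** We write $(\mathcal S,x)\models\varphi$ if the action sequence of every infinite path from $x$ satisfies $\varphi$. One can construct an NBWA of size $2^{O(\|\varphi\|)}$ for $\neg\varphi$ [17]. Let $\mathcal F$ be its underlying finite system and $q_0$ its initial state, and put $X_\varphi=\{qx: q\text{ accepting},\ x\in S\}$. Then

$$(\Lambda(\vartheta),x)\not\models\varphi\iff q_0x\in\mathrm{Reach}^\infty(\Lambda(\mathcal F\cdot\vartheta),X_\varphi).\tag{1}$$

## 3 Metatheorems for LTL over infinite words

Let $\mathcal C$ be a class of ω-automatic presentations. As in [16], membership in $\mathcal C$ is assumed to be decidable in polynomial time. The two conditions of To and Libkin read as follows.

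> **(C1)** Some algorithm computes, from $\vartheta\in\mathcal C$, a transducer for the relation $\to^+$ of $\Lambda(\vartheta)$.

> **(C2)** $\mathcal F\cdot\vartheta\in\mathcal C$ for all $\vartheta\in\mathcal C$ and all finite systems $\mathcal F$.

Let $t_{\mathcal C}(n)\ge n$ be a monotone bound on the running time in **(C1)**.

**Theorem 1.** *If $\mathcal C$ satisfies **(C1)**, then checking $v_0\in\mathrm{Reach}^\infty(\Lambda(\vartheta),X)$, given $\vartheta\in\mathcal C$, $v_0$ and an NBWA for $X$, is in $\Pi^0_1$. If $\mathcal C$ also satisfies **(C2)**, then checking $(\Lambda(\vartheta),v_0)\models\varphi$ for LTL formulae $\varphi$ is in $\Sigma^0_1$.*

For decidability it suffices to add either of two conditions. Their numbering continues that of [16].

> **(C4)** In each system of $\mathcal C$, every state has at most countably many successors.

> **(C5)** In each system of $\mathcal C$, the relation $\to^+$ is the union of a closed subset of $\Sigma^\omega\times\Sigma^\omega$ and a relatively open subset of $S\times S$.

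**Theorem 2.** *Let $\mathcal C$ satisfy **(C1)**.*

*(a) Under **(C4)**, given $\vartheta\in\mathcal C$ and an NBWA $\mathcal A_0$ for $X$, an NBWA for $\mathrm{Reach}^\infty(\Lambda(\vartheta),X)$ is computable in time polynomial in $\|\mathcal A_0\|+t_{\mathcal C}(\|\vartheta\|)$.*

*(b) Under **(C2)** and one of **(C4)** and **(C5)**, given $\vartheta\in\mathcal C$ and an LTL formula $\varphi$, an NBWA for the states violating $\varphi$ is computable in time polynomial in $t_{\mathcal C}(2^{O(\|\varphi\|)}\|\vartheta\|)$. Hence $(\Lambda(\vartheta),v_0)\models\varphi$ is decidable in time polynomial in this quantity and $\|v_0\|$.*

### 3.1 A normal form for chains

Fix a transducer with initial state $q_0$ that accepts a relation $R$, not necessarily transitive. A *$k$-pattern* for a triple of states $(p,q,r)$ is a tuple $(s,n,o_0,\ldots,o_{k-1})$ of nonempty words of equal length such that

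$$p\xrightarrow{s,s}p,\qquad p\xrightarrow{n,s}q,\qquad q\xrightarrow{o_i,s}q,\qquad q\xrightarrow{o_i,n}r,\qquad r\xrightarrow{o_i,o_j}_Fr.$$

The third and fourth conditions are required for all $i<k$, and the fifth for all $i<j<k$.

**Lemma 3.** *(a) Suppose that $q_0\xrightarrow{u,u}p$ and that, for each $k\ge0$, $(s_k,n_k,o_{k,0},\ldots,o_{k,k-1})$ is a $k$-pattern for $(p,q,r)$. Then the words*

$$y_i=u\,s_0\cdots s_{i-1}\,n_i\,o_{i+1,i}\,o_{i+2,i}\cdots\qquad(i\ge0)\tag{2}$$

*form a chain of $R$.*

*(b) Every chain of $R$ has a subsequence of this form. If the members of the chain have equal ends, one can also ensure $o_{k,0}=\cdots=o_{k,k-1}$ for every $k$.*

*Proof.* (a) Let $i<j$. After $(u,u)$, the $k$-th segment of $(y_i,y_j)$ is read as follows.

| | $k<i$ | $k=i$ | $i<k<j$ | $k=j$ | $k>j$ |
|---|---|---|---|---|---|
| segment | $(s_k,s_k)$ | $(n_k,s_k)$ | $(o_{k,i},s_k)$ | $(o_{k,i},n_k)$ | $(o_{k,i},o_{k,j})$ |
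| path | $p\to p$ | $p\to q$ | $q\to q$ | $q\to r$ | $r\to_Fr$ |

The resulting run is accepting.

(b) By compactness we may assume that the chain converges to some $\alpha\in\Sigma^\omega$. Fix an accepting run for each pair of indices $i<j$. We choose positions $0=t_0<t_1<\cdots$ and a subsequence $z_0,z_1,\ldots$ inductively, writing $\rho_{ab}$ for the run on $(z_a,z_b)$. At stage $c$, first choose $t_c$ so large that:

- each $\rho_{ab}$ with $a<b<c$ is in an accepting state at some position in $(t_{c-1},t_c]$;
- in the case of equal ends, $z_0,\ldots,z_{c-1}$ agree from position $t_c$ on.

Then choose $z_c$ so late in the chain that it agrees with $\alpha$ on $[0,t_c)$.

Colour each triple $a<b<c$ by $(\rho_{bc}(t_a),\rho_{ac}(t_b),\rho_{ab}(t_c))$. Ramsey's theorem gives $h_0<h_1<\cdots$ all of whose triples have the same colour $(p,q,r)$. Put $T_k=t_{h_{2k}}$ and $y_i=z_{h_{2i+1}}$.

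For $i<j$, the state of the run on $(y_i,y_j)$ at position $T_k$ is $p$ if $k\le i$, is $q$ if $i<k\le j$, and is $r$ if $k>j$. In the last case the run visits an accepting state in $(T_k,T_{k+1}]$. Moreover, $y_i$ agrees with $\alpha$ on $[0,T_i)$. Define

$$u=\alpha[0,T_0),\quad s_k=\alpha[T_k,T_{k+1}),\quad n_k=y_k[T_k,T_{k+1}),\quad o_{k,i}=y_i[T_k,T_{k+1})\ \ (i<k).$$

Then (2) holds, and the run on $(y_0,y_1)$ gives $q_0\xrightarrow{u,u}p$. The five pattern conditions are given, in order, by the $k$-th segments of the runs on $(y_{k+1},y_{k+2})$, $(y_k,y_{k+1})$, $(y_i,y_{k+1})$, $(y_i,y_k)$ and $(y_i,y_j)$. In the case of equal ends, $y_0,\ldots,y_{k-1}$ agree from $T_k$ on, so the words $o_{k,i}$ coincide. ∎

**Corollary 4.** *Checking whether a given ω-regular relation has a chain is in $\Pi^0_1$.*

*Proof.* By Lemma 3, a chain exists iff some triple $(p,q,r)$ satisfies $q_0\xrightarrow{u,u}p$ for some $u$ and has a $k$-pattern for every $k$. The existence of $u$, and of a $k$-pattern for a given $k$, are nonemptiness problems for finite automata. The quantifier over triples is bounded. ∎

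*Proof of Theorem 1.* By **(C1)**, the set $Y=\{y\in X:v_0\to^+y\}$ is effectively ω-regular. The witnesses for $v_0$ are exactly the chains of ${\to^+}\cap Y^2$. Now apply Corollary 4 and, for LTL, equivalence (1). ∎

### 3.2 Conditions for decidability

To prove Theorem 2 we show that 2-patterns suffice. Two runs *meet* at a position if they are in the same state there.

**Lemma 5.** *Every infinite sequence of infinite runs of an NBWA has an infinite subsequence in which any two runs meet infinitely often.*

*Proof.* If the automaton has $m$ states, then among any $m+1$ runs some two meet infinitely often. Apply Ramsey's theorem for pairs. ∎

**Lemma 6.** *Let $\to^+$ and $X\subseteq S$ be ω-regular. Suppose that either (i) $\mathcal S$ is countably branching, or (ii) $\to^+$ is as in **(C5)** and $X$ is relatively closed in $S$. Then every $x\in\mathrm{Reach}^\infty(\mathcal S,X)$ has a witness whose members have equal ends.*

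*Proof.* Let $(y_i)$ be a witness. Every infinite subsequence is again a witness.

(i) Take accepting runs of the transducer for $\to^+$ on the pairs $(x,y_i)$. By Lemma 5, assume that any two of them meet infinitely often. Suppose that some $y_i$ and $y_j$ differ infinitely often. Cut $\mathbb N$, at meeting positions of their runs, into finite intervals in each of which the two words differ and both runs visit an accepting state. On each interval we may independently follow $y_i$ or $y_j$. This gives uncountably many $y$ with $x\to^+y$, which is impossible under countable branching.

(ii) Write ${\to^+}=K\cup O$ with $K$ closed and $O$ relatively open. By Ramsey's theorem, assume that $(y_i)$ is a chain of $K$ or a chain of $O$.

In the first case, assume also that $(y_i)$ converges to $\alpha$. Then $(y_0,\alpha)$ and $(\alpha,\alpha)$ belong to $K$. In particular $\alpha\in S$, and so $\alpha\in X$. The constant sequence $\alpha$ is a witness.

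In the second case, apply Lemma 5 to accepting runs of an NBWA for $X$ on the $y_i$. For $i\ge1$, let $y_i'$ follow $y_i$ up to a position $m_i$ at which its run meets that of $y_0$, and follow $y_0$ from there on. Put $y'_0=y_0$. All the $y_i'$ lie in $X$ and have equal ends. For each $i$ there is $\ell_i$ such that $O$ contains every pair in $S^2$ agreeing with $(y_i,y_{i+1})$ on $[0,\ell_i)$. Choosing $m_i\ge\max(\ell_{i-1},\ell_i)$ makes $(y_i')$ a witness. ∎

*Proof of Theorem 2.* Assume the hypotheses of Lemma 6, and build a transducer for $R={\to^+}\cap X^2$, say with $m$ states. For a triple $\tau=(p,q,r)$, call $(s,n,o)$ *uniform* if $(s,n,o,o)$ is a 2-pattern for $\tau$. In that case $(s,n,o,\ldots,o)$, with $k$ copies of $o$, is a $k$-pattern for every $k$. Let $N_\tau$ and $O_\tau$ be the sets of second and third components of uniform triples, and let $U_\tau=\{u:q_0\xrightarrow{u,u}p\}$. Put

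$$W=\bigcup_\tau U_\tau N_\tau O_\tau^{\,\omega}.$$

A product of five copies of the transducer gives automata with $O(m^5)$ states for $N_\tau$ and $O_\tau$. So an NBWA for $W$ is computable in polynomial time.

Every $w=un_0o_1o_2\cdots\in W$ is the first member of a chain of $R$. To see this, complete each of $n_0,o_1,o_2,\ldots$ to a uniform triple and apply Lemma 3(a).

Conversely, let $x\in\mathrm{Reach}^\infty(\mathcal S,X)$. By Lemmas 6 and 3(b), $x$ has a witness of the form (2) in which $(s_k,n_k,o_{k,i})$ is uniform whenever $k\ge2$ and $i<k$. Its member $y_2=(us_0s_1)\,n_2\,o_{3,2}\,o_{4,2}\cdots$ lies in $W$. Therefore

$$\mathrm{Reach}^\infty(\mathcal S,X)=\{x: x\to^+w\text{ for some }w\in W\},$$

and an NBWA for this set is computable in polynomial time. This proves (a). For (b), apply the construction to $\mathcal F\cdot\vartheta\in\mathcal C$ and the relatively closed set $X_\varphi$, and use (1). ∎

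## 4 Applications

**Word-automatic systems.** Padding each finite word with $\bot^\omega$ turns a word-automatic system into an ω-automatic one. The translation takes polynomial time and commutes with products, and **(C4)** holds because the state space is countable. So Theorem 2 contains the word cases of Theorems 1 and 2 of [16].

**Systems with real variables.** Linear arithmetic over the reals and integers is ω-regular in binary notation [5], and each vector has only countably many encodings. A program with linear assignments and arbitrary ω-regular guards is therefore countably branching. Whenever a transducer for its reachability relation is available, Theorem 2(a) computes all initial valuations from which an ω-regular set can be visited infinitely often. Countable ω-automatic structures are word-automatic [1], but this fact does not give the result, since the set being computed may be uncountable.

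**Infinite cliques.** An ω-automatic graph has an infinite clique iff the relation "adjacent and distinct" has a chain. This relation is ω-regular, even if vertices are named only up to an ω-regular equivalence. By Corollary 4, the infinite clique problem is in $\Pi^0_1$. The same holds for the directed cliques of [3].

| States | Conditions | LTL model checking |
|---|---|---|
| finite words or trees | none | $\Pi^1_1$-complete [16] |
| finite words or trees | (C1), (C2) | decidable [16] |
| ω-words | (C1), (C2), and (C4) or (C5) | **decidable, same bounds** |
| ω-words | (C1), (C2) | **in $\Sigma^0_1$, complete for some class** |
| infinite trees | (C1), (C2) | **$\Pi^1_1$-hard for some class** |

**Table 1.** The effect of the semantic conditions. Bold entries are proved in this paper.

## 5 How hard is model checking under (C1) and (C2) alone?

We now show that Theorem 1 cannot be improved. Take $\mathrm{ACT}=\{a\}$, so that $(\mathcal S,v_0)\models\neg a$ says that no infinite path starts at $v_0$.

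**Theorem 7.** *There is an ω-automatic presentation $\vartheta_0$ with the following properties.*

1. *Its transition relation is a strict partial order. This relation is the intersection of an open and a closed set, and hence is accepted by a deterministic weak transducer.*
2. *Checking $(\Lambda(\vartheta_0),v_0)\models\neg a$, given $v_0$, is $\Sigma^0_1$-complete. In particular, the set of violating states is not ω-regular.*
3. *The closure of $\{\vartheta_0\}$ under products satisfies **(C1)** and **(C2)**.*

The formula $\neg a$ belongs to both LTL fragments studied in [16], so decidability fails for these fragments as well.

### 5.1 Simulating paths by a partial order

Let $E\subseteq\Gamma^+\times\Gamma^+$ be a length-preserving regular relation. Put $\Delta=\Gamma\times\{0,1,2,3\}$, and call the second component of a letter its *mark*. A *row* is a word in $\Delta^+$ whose first letter, and no other, has mark 3.

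The positions of a row are divided into intervals in two ways. A new *cell* begins at each mark $\ge1$, and a new *group* begins at each mark $\ge2$. The *content* of a cell is the word over $\Gamma$ written in it.

For rows $u,v$, let $u\prec v$ hold if they have the same length and the same cells, and every group $G$ of $u$ satisfies the following:

- $G$ is a union of at least two groups of $v$;
- in the first of these groups, each cell has the same content in $u$ and $v$;
- in the second, each cell has contents $c$ in $u$ and $c'$ in $v$ with $(c,c')\in E$.

The contents of the remaining cells of $G$ are unconstrained.

**Lemma 8.** *The relation $\prec$ is a regular strict partial order. Moreover:*

*(a) If $u_0\prec\cdots\prec u_n$, then some cell in the first group of $u_0$ has contents $c_0,\ldots,c_n$ in these rows that form an $E$-path.*

*(b) If $c_0,\ldots,c_n$ is an $E$-path, then there are rows $u_0\prec\cdots\prec u_n$, with all cells of length $|c_0|$, such that every cell in the first group of every $u_i$ has content $c_0$.*

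*Proof.* An automaton can remember whether it is in the first, the second or a later $v$-group of the current $u$-group, and run the appropriate test on each cell. So $\prec$ is regular. It is irreflexive because the number of groups increases.

For transitivity, let $u\prec v\prec w$ and let $G$ be a group of $u$. Then $G$ is a union of groups of $w$. The first $v$-group $G'$ in $G$ contains at least two $w$-groups. Hence the first two $w$-groups in $G$ are the first two $w$-groups in $G'$. On $G'$ the contents of $u$ and $v$ agree, so the conditions for $(u,w)$ follow from those for $(v,w)$.

(a) Let $G_0$ be the first group of $u_0$, and let $G_{i+1}$ be the second group of $u_{i+1}$ inside $G_i$. Any cell in $G_n$ has the required property.

(b) Take $2^n$ cells, indexed by the words $\beta\in\{0,1\}^n$ in lexicographic order. In $u_i$, two cells belong to the same group iff their indices agree on the first $i$ bits, and cell $\beta$ has content $c_{\beta_1+\cdots+\beta_i}$. Passing to $u_{i+1}$ splits each group in two. Contents stay the same where $\beta_{i+1}=0$ and advance one step where $\beta_{i+1}=1$. ∎

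### 5.2 Undecidability over infinite words

*Proof of Theorem 7.* Fix a deterministic Turing machine $M$ with a $\Sigma^0_1$-complete halting problem. It has input alphabet $\{0,1\}$, blank $\square$, initial state $\iota$, and a one-way infinite tape whose left end it never tries to cross. Write configurations as words over an alphabet $\Gamma$, with the state in front of the scanned symbol.

Let $E$ be the length-preserving step relation. A configuration has no $E$-successor if it is halting or if the head would leave the word. If $M$ halts on $w$, the $E$-paths starting in $\iota w\square^+$ have bounded length. If not, an $E$-path with $n$ steps starts at $\iota w\square^m$ for every $m>n$.

*States.* Let $x\in\bot^*\Delta^\omega$ be a word whose first letter from $\Delta$ has mark 3. The position of that letter is $\mathrm{start}(x)$. The positions with mark 3 are the *borders* of $x$. A *block* of $x$ is an interval $[s,t)$ between two consecutive borders, so $x[s,t)$ is a row. We do not require infinitely many borders.

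A state is a two-track word $(b,x)$ with $b\in\Gamma^\omega$, of one of two kinds:

- $x=\bot^\omega$. We call such a state a *root*.
- $x$ is as above, and in every block, each cell of the first group has a content $\iota w\square^m$, with $w\in\{0,1\}^*$ and $m\ge1$, such that $\iota w\square$ occurs in $b$ starting at the first position of that cell.

*Transitions.* There is a transition $(b,x)\to(b',y)$ iff $b=b'$, $y\ne\bot^\omega$, and either $x=\bot^\omega$ or all of the following hold:

- $\mathrm{start}(x)<\mathrm{start}(y)$;
- $x$ and $y$ have the same borders at positions $\ge\mathrm{start}(y)$;
- $x[s,t)\prec y[s,t)$ for every block $[s,t)$ of $y$.

The states and transitions are ω-regular. Let $\vartheta_0$ present them.

*Property 1.* The relation $\to$ is irreflexive, and no transition enters a root. Suppose $(b,x)\to(b,y)\to(b,z)$. If $x=\bot^\omega$, then $(b,x)\to(b,z)$ by definition. Otherwise the starts increase, and all three words have the same borders from $\mathrm{start}(z)$ on. So $(b,x)\to(b,z)$ by transitivity of $\prec$.

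For fixed $\ell$, the transitions with $\mathrm{start}(y)=\ell$ form a closed set, since any violation of the conditions shows in a finite prefix. Hence $\to$ is the intersection of its topological closure with the open set $\{y\ne\bot^\omega\}$.

*Property 3.* Condition **(C2)** holds by definition. Membership in the class is decidable in polynomial time, since the finite factors can be read off a presentation. The states of an iterated product have the form $\pi v$, where $\pi$ ranges over the vertices of a finite graph and $v$ over the states of $\Lambda(\vartheta_0)$. Transitivity gives ${\to^{k+1}}\subseteq{\to^k}$ for $k\ge1$. Thus $\pi v\to^+\pi'v'$ iff the graph has a nonempty path from $\pi$ to $\pi'$ and $v\to^kv'$, where $k$ is the length of a shortest such path. This relation is effectively ω-regular, which gives **(C1)**.

*Property 2.* The upper bound is Theorem 1. For $w\in\{0,1\}^*$, put $b_w=(\iota w\square)^\omega$ and $v_w=(b_w,\bot^\omega)$. We claim that an infinite path starts at $v_w$ iff $M$ does not halt on $w$.

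Suppose $v_w\to(b_w,x_0)\to(b_w,x_1)\to\cdots$, and fix $n$. Both $\mathrm{start}(x_n)$ and $\mathrm{start}(x_{n+1})$ are borders of $x_n$, so $x_n$ has a block $[s,t)$. By transitivity, it is also a block of $x_0,\ldots,x_{n-1}$. Therefore

$$x_0[s,t)\prec x_1[s,t)\prec\cdots\prec x_n[s,t).$$

Lemma 8(a) gives an $E$-path with $n$ steps from some $\iota w'\square^m$, where $\iota w'\square$ occurs in $b_w$. This forces $w'=w$. Since $n$ was arbitrary, $M$ does not halt on $w$.

Conversely, suppose that $M$ does not halt on $w$. For each $n$, choose an $E$-path with $n$ steps from a word in $\iota w\square^+$ whose length is a multiple of $|w|+2$. Lemma 8(b) gives rows $u_{n,0}\prec\cdots\prec u_{n,n}$ of a common length $L_n$. Put

$$x_i=\bot^{L_0+\cdots+L_{i-1}}\;u_{i,i}\,u_{i+1,i}\,u_{i+2,i}\cdots.$$

Every cell begins at a multiple of $|w|+2$, so each $(b_w,x_i)$ is a state. By construction, $v_w\to(b_w,x_0)\to(b_w,x_1)\to\cdots$. This proves the claim.

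Finally, membership of an ultimately periodic word in a fixed ω-regular set is decidable. So the set of violating states is not ω-regular. ∎

**Corollary 9.**

*(a) The infinite clique problem for ω-automatic graphs, directed or undirected, is $\Pi^0_1$-complete.*

*(b) Well-foundedness of ω-automatic strict partial orders is $\Sigma^0_1$-complete.*

*(c) Checking whether a word-automatic strict partial order has finite height is $\Sigma^0_1$-complete, even for length-preserving orders.*

*Proof.* The upper bounds in (a) and (b) follow from Corollary 4. For the lower bounds, let $P_w$ be the restriction of $\Lambda(\vartheta_0)$ to the states with first track $b_w$. It is effectively ω-automatic and has least element $v_w$. So it has a chain iff $M$ does not halt on $w$. This proves the directed case of (a), and reversing the order proves (b).

An infinite clique in the comparability graph of $P_w$ contains at most one root. Its other members, listed by increasing start, form a chain. Conversely, every chain is such a clique. This proves the undirected case.

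For (c), restrict $\prec$ to the rows whose first group has all its contents in $\iota w\square^+$. By Lemma 8, this order has finite height iff $M$ halts on $w$. For the upper bound, having height at most $n$ is a first-order property and hence decidable. ∎

### 5.3 Infinite trees

Theorem 1 is specific to words. Consider presentations by parity automata on infinite binary trees, with products formed by recording the finite state at the root.

**Proposition 10.** *Some class of such presentations satisfies **(C1)** and **(C2)** and has a $\Pi^1_1$-hard model checking problem for the formula $\neg a$.*

*Proof.* The following problem is $\Sigma^1_1$-complete [9]. Given a finite set $T$, relations $H,V\subseteq T^2$ and a set $F\subseteq T$, is there $\sigma:\mathbb N^2\to T$ such that

$$(\sigma(i,j),\sigma(i,j+1))\in H,\qquad(\sigma(i,j),\sigma(i+1,j))\in V$$

for all $i,j$, and $\sigma(0,j)\in F$ for infinitely many $j$?

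Replace $\sigma(i,j)$ by the pair $(\sigma(i,j),\sigma(j,i))$. This reduces the problem to its variant on the triangle $i\le j$, with an extra requirement $\sigma(i,i)\in D$ for a given set $D\subseteq T$. We use this variant. Let $|z|_1$ denote the number of ones in $z\in\{0,1\}^*$.

A state $x$ consists of a *bar*, i.e., a set of nodes meeting every branch exactly once, and a label $\lambda_x(v)\in T$ for each node $v$ on or below the bar. We require that:

- the labels on the bar lie in $D$;
- $\lambda_x(v0)=\lambda_x(v)$ and $(\lambda_x(v),\lambda_x(v1))\in H$ for each labelled node $v$;
- each branch that passes through the bar node in $0^*$ and has infinitely many ones carries infinitely many labels from $F$.

Let $x\to y$ hold if, on every branch, the bar nodes of $x$ and $y$ are $d$ and $dz$ with $z$ nonempty, and every node $v$ on or below $dz$ satisfies

$$|z|_1=0\ \Rightarrow\ \lambda_x(v)=\lambda_y(v),\qquad |z|_1=1\ \Rightarrow\ (\lambda_x(v),\lambda_y(v))\in V.$$

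Add one constant tree $v_0$, over a fresh letter, with transitions to all other states. The system is MSO-definable, hence effectively presented by parity automata. It is transitive because $|zz'|_1=|z|_1+|z'|_1$. As in Theorem 7, the closure of these presentations under products satisfies **(C1)** and **(C2)**.

Given a solution $\sigma$, let $x_n$ have its bar at depth $n$. Label $v$ by $\sigma(|d|_1,|v|_1)$, where $d$ is the prefix of $v$ of length $n$. Then $v_0\to x_0\to x_1\to\cdots$.

Conversely, take any infinite path $v_0\to x_0\to x_1\to\cdots$. Let $d_0$ be the bar node of $x_0$ in $0^*$, and let $d_{i+1}$ be the bar node of $x_{i+1}$ in $d_i10^*$. Put $\sigma(i,j)=\lambda_{x_i}(d_j)$ for $i\le j$. The three requirements on states give the conditions on $D$, $H$ and $F$, and the transitions give the condition on $V$. Hence $v_0$ satisfies $\neg a$ iff the instance has no solution. ∎
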